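\documentclass[aps,pra,onecolumn,notitlepage,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Vortex transfer without residual sound in weakly driven coupled superfluid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantized vortex can be moved between two joined Bose--Einstein condensate rings by modulating the barrier, or gate, that separates their holes. The existing acoustic theory is linear and assumes an open gate, while transfer through a closed gate has been found only numerically and leaves the condensate excited. We add the gate to the acoustic model as a Josephson link and treat the resulting nonlinear problem analytically, keeping all sound modes. We construct a smooth chirped modulation that transfers the vortex in finite time and leaves exactly no sound behind. For weak damping $\Gamma$ and long duration $T$, its depth is of order $\Gamma+1/T$, and we prove that no modulation of smaller order can move the vortex at all. We also show that the critical dissipation of the linear open-gate theory is the exact threshold for transfer by any protocol in a wide range of gate strengths. Without dissipation, we obtain the exact amplitude dependence of the resonance frequency and the shortest transfer times, and we show that an arbitrarily shallow modulation also suffices for nonsinusoidal links.
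\end{abstract}

\maketitle

\section{Introduction}

The circulation of a ring-shaped Bose--Einstein condensate is quantized and long lived, which makes it a natural state variable for atomtronic circuits \cite{Amico}. In a single ring it can be switched by a weak link \cite{Wright,Eckel}. A circuit of several rings needs one further operation: passing a quantum of circulation to a neighboring ring, preferably without leaving excitations that would disturb the next step.

In lattice rings this exchange can proceed through coherent quantum phase slips \cite{PO22,PO26}. For large coplanar condensates, Bland \emph{et al.} \cite{Bland} found that a vortex oscillates between the rings once a barrier opens a gate between their holes, and the effect of acceleration was studied in Ref.~\cite{Acc}. The work closest to ours is that of Chaika \emph{et al.} \cite{Chaika}. They identified the open-gate oscillations with linear sound modes and derived the dissipation $\gamma_{cr}$ at which the lowest mode becomes overdamped. In Gross--Pitaevskii simulations they also transferred a vortex through a closed gate by periodic modulation. That transfer leaves sound which must be removed by damping. It lies outside their analytical model, and its dependence on drive amplitude and dissipation was left open.

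In this work, we extend the acoustic model to a gate of arbitrary, time-dependent strength and study the transfer problem without truncating the modes. Our main result is that the smallest modulation depth which transfers the vortex in a time $T$ satisfies
\begin{equation}\label{eq:intro}
\epsilon_{\min}\asymp\frac{\gamma}{\gamma_{cr}}+\frac{T_0}{T}
\end{equation}
whenever the right-hand side is small. Here $\gamma$ is the dissipation parameter, $T_0$ is the open-gate period, and $\asymp$ denotes upper and lower bounds whose constants depend only on the static gate strength. The upper bound is achieved by an explicit protocol that ends exactly in the stationary state. The lower bound holds for every waveform, even if residual sound is allowed. We further show that $\gamma_{cr}$, so far a property of one linear mode, decides whether the gate can transfer the vortex at all. All results are derived within the one-dimensional model, whose limitations are discussed in Sec.~\ref{sec:exp}.

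Several of our tools are known. A sound-carrying channel closed by a junction is a standard model \cite{Hekking,Polo}. The parametrization of a damped wave by one free function is due to Fliess \emph{et al.} \cite{Fliess}, and deducing a drive from a prescribed trajectory is common in shortcuts to adiabaticity \cite{STA}. Following a nonlinear resonance with a chirp is the idea behind autoresonance \cite{Fajans}. Slow deformation along a path of stationary states \cite{Coron} is not available here, because under shallow modulation no such path joins the two vortex states. We deform along a family of exact periodic motions instead.

Section~\ref{sec:model} sets up the model. In Sec.~\ref{sec:modes} we find its nonlinear oscillations and the critical dissipation. Section~\ref{sec:control} proves Eq.~\eqref{eq:intro}, gives the shortest transfer times, and discusses experiments. Section~\ref{sec:conclusion} summarizes the results.

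\section{Persistent currents with a partly closed gate}\label{sec:model}

\subsection{Model and geometry}

As in Ref.~\cite{Chaika}, the two equal rings are unfolded into one loop of length $L$, with line density $\rho_0$ and sound speed $c$. The left ring is $0<z<L/2$ and the right ring is $L/2<z<L$. The loop holds one vortex, so the phase obeys $\Phi(z+L)=\Phi(z)+2\pi$. The points $z=0$ and $z=L/2$ face each other across the barrier. We let a current
\[
\mathcal J=\mathcal J_c(t)\sin[\Phi(L/2)-\Phi(0)]
\]
flow between them. Raising the barrier lowers $\mathcal J_c$, and the open gate of Ref.~\cite{Chaika} is $\mathcal J_c=0$. For atoms of mass $M$, the acoustic equations that follow from the damped Gross--Pitaevskii equation become
\begin{equation}\label{eq:hydro}
\hbar\Phi_t=-\frac{Mc^2}{\rho_0}\,\delta\rho,\qquad
\delta\rho_t+\frac{\hbar\rho_0}{M}\Phi_{zz}=2\gamma\rho_0\Phi_t+\mathcal J\,[\delta(z-L/2)-\delta(z)].
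\end{equation}
We have neglected convective terms. Their relative size is the ratio of flow speed to sound speed, which is about $0.014$ in Ref.~\cite{Chaika}. The phase difference across the gate is not assumed small.

The source in Eq.~\eqref{eq:hydro} is even under $z\to-z$ and odd under $z\to z+L/2$. It therefore drives, and depends on, only the combination
\[
u(z,t)=\tfrac12\left[\Phi(L/2+z)+\Phi(L/2-z)-\Phi(z)-\Phi(-z)\right]-\pi .
\]
The other symmetry components remain at rest. The winding condition gives $u(L/4)=0$, and the jumps of $\Phi_z$ at the gate give $u_z(0^+)=M\mathcal J/\hbar\rho_0$. From now on we measure length in units of $\ell=L/4$ and time in units of $\ell/c=T_0/4$, where $T_0=L/c$. Then
\begin{equation}\label{eq:model}
u_{tt}+2\Gamma u_t=u_{zz}\quad(0<z<1),\qquad u(1,t)=0,\qquad j(t)=\beta(t)\sin x(t),
\end{equation}
where $x(t)=u(0,t)$, $j(t)=-u_z(0,t)$, and
\begin{equation}
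\beta=\frac{M\ell\mathcal J_c}{\hbar\rho_0},\qquad
\Gamma=\frac{\pi}{2}\frac{\gamma}{\gamma_{cr}},\qquad
\gamma_{cr}=\frac{2\pi\hbar}{McL}.
\end{equation}
For $\beta=0$ the wave numbers are $k_n=(2n+1)\pi/2$. These are the active odd modes of Ref.~\cite{Chaika}, and the lowest one becomes overdamped at $\gamma=\gamma_{cr}$.

\subsection{Regimes of vortex transport}

The phases accumulated along the left and right rings are $\pi+x$ and $\pi-x$. Closing each ring through the gate shows that the vortex is in the left ring for $0<x<2\pi$ and in the right ring for $-2\pi<x<0$.

For constant $\beta=\beta_0$, the stationary states are $u=x(1-z)$, with $x$ a critical point of
\begin{equation}
U(x)=\tfrac12x^2+\beta_0\cos x .
\end{equation}
We call the gate \emph{closed} if $\beta_0>1$. In that case $U$ has minima at $\pm x_*$, where
\begin{equation}
x_*=\beta_0\sin x_*,\qquad 0<x_*<\pi,\qquad U''(x_*)=1-x_*\cot x_*>0 ,
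\end{equation}
so the vortex can rest in either ring.

We fix $\beta_0>1$ and start from the state $u=x_*(1-z)$, $u_t=0$. A \emph{protocol} is any bounded measurable function $\beta(t)\ge0$, and its \emph{depth} is $\epsilon=\sup_t|\beta(t)-\beta_0|$. A \emph{phase slip} occurs if $x$ leaves the interval $(0,2\pi)$. A \emph{clean transfer} of duration $T$ is a protocol that equals $\beta_0$ outside an interval of length $T$, after which $u=-x_*(1-z)$ and $u_t=0$ exactly.

\section{Nonlinear mode analysis}\label{sec:modes}

\subsection{Two representations of the acoustic field}

The Laplace transform of Eq.~\eqref{eq:model}, for a protocol that starts at $t=0$, gives
\begin{equation}\label{eq:volterra}
x(t)=x_*+\int_0^tG(t-s)[j(s)-x_*]\,ds,\qquad
\hat G(p)=\frac{\tanh\kappa}{\kappa},\qquad \kappa^2=p^2+2\Gamma p .
\end{equation}
Expanding $\tanh\kappa$ in powers of $e^{-2\kappa}$ expresses $G$ as a sum of echoes,
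\begin{equation}\label{eq:echo}
G(t)=e^{-\Gamma t}\Big[I_0(\Gamma t)+2\sum_{1\le n<t/2}(-1)^nI_0\big(\Gamma\sqrt{t^2-4n^2}\big)\Big].
\end{equation}
With $j=\beta\sin x$, Eq.~\eqref{eq:volterra} is a Volterra equation with a locally bounded kernel and a Lipschitz nonlinearity. Every protocol thus determines a unique motion.

To design protocols we work in the opposite direction \cite{Fliess}. We prescribe $2a(t)=-u_z(1,t)$, which measures the difference between the flow velocities at the outermost points of the two rings. The function $e^{\Gamma t}u$ satisfies a Klein--Gordon equation with $y=1-z$ as the evolution variable. Its Cauchy problem is solved by
\[
u=\int_{-y}^{y}e^{\Gamma s}J_0\big(\Gamma\sqrt{y^2-s^2}\big)\,a(t+s)\,ds .
\]
At the gate this gives
\begin{equation}\label{eq:flat}
\begin{aligned}
x(t)&=\int_{-1}^1e^{\Gamma s}J_0\big(\Gamma\sqrt{1-s^2}\big)\,a(t+s)\,ds,\\
j(t)&=e^{\Gamma}a(t+1)+e^{-\Gamma}a(t-1)-\Gamma\int_{-1}^1e^{\Gamma s}\frac{J_1(\Gamma\sqrt{1-s^2})}{\sqrt{1-s^2}}\,a(t+s)\,ds .
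\end{aligned}
\end{equation}
Both quantities depend on $a$ only within the \emph{window} $[t-1,t+1]$. Apart from the factor $e^{\Gamma s}$, both kernels are even in $s$. For $a=e^{pt}$ the solution is $u=2a\sinh(\kappa y)/\kappa$, so that
\begin{equation}\label{eq:symbol}
x=2a\,\frac{\sinh\kappa}{\kappa},\qquad j=2a\cosh\kappa .
\end{equation}

A constant $a=\pm x_*/2$ describes the vortex at rest. Hence any $a(t)$ that equals $x_*/2$ at early times and $-x_*/2$ at late times defines a clean transfer through
\begin{equation}\label{eq:inverse}
\beta(t)=\frac{j(t)}{\sin x(t)},
\end{equation}
provided this ratio is nonnegative and bounded. The difficulty lies in that proviso. The gate exerts no force at $x=0$, exactly where the vortex must cross, and a shallow protocol must keep the ratio close to $\beta_0$ at all times.

\subsection{Exact oscillations in the conservative regime}

For $\Gamma=0$, write $a=\dot f$ and $f_\pm=f(t\pm1)$. Equation~\eqref{eq:flat} reduces to
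\begin{equation}\label{eq:flat0}
x=f_+-f_-,\qquad j=\dot f_++\dot f_- .
\end{equation}
A static gate therefore requires $\dot f_++\dot f_-=\beta_0\sin(f_+-f_-)$. This relation has the form of a sine-Gordon B\"acklund transformation between $f$ and its own time shift. Elliptic solutions of such relations are known from the floating-body and bicycle problems \cite{Wegner,Bor} and from integrable delay equations \cite{Berntson}. We verify directly the family that we need.

Let $f=\am(At|m)$ be the Jacobi amplitude, which obeys the pendulum equations
\begin{equation}\label{eq:pendulum}
\dot f^2=A^2(1-m\sin^2f),\qquad \ddot f=-\tfrac12A^2m\sin2f .
\end{equation}
They imply
\[
\frac{dj}{dt}=-A^2m\sin(f_++f_-)\cos x,\qquad
j\dot x=\dot f_+^2-\dot f_-^2=-A^2m\sin(f_++f_-)\sin x .
\]
The Wronskian of the analytic functions $j$ and $\sin x$ vanishes, so their ratio is constant. Evaluating it at $t=0$, we obtain an exact solution whenever
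\begin{equation}\label{eq:A}
\beta_0=\frac{A\dn(A|m)}{\sn(A|m)\cn(A|m)} .
\end{equation}
For $0\le m\le1$, the right-hand side runs from $1$ to $\infty$ as $A$ runs from $0$ to the complete elliptic integral $K(m)$. Its logarithmic derivative is
\[
\frac1A-\frac{\cn A\dn A}{\sn A}+\frac{(1-m)\sn A}{\cn A\dn A}>0,
\]
because $\sn A=\int_0^A\cn s\dn s\,ds>A\cn A\dn A$. Thus Eq.~\eqref{eq:A} defines a smooth positive function $A(m)$ with $A(0)=x_*/2$. By the implicit function theorem it extends slightly beyond $m=1$.

For $m<1$ the pendulum rotates and $j>0$. Then $0<x<\pi$, and the vortex stays in the left ring. For $m>1$ the pendulum librates and the vortex alternates between the rings. The trapped oscillation has frequency $\omega=\pi A/K\in(0,\pi)$. Since Eq.~\eqref{eq:A} reads $\beta_0=A\,\partial_A\ln(\sn A/\cn A)$, the product formulas for the theta functions \cite{DLMF} give
\begin{equation}\label{eq:dispersion}
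\beta_0=\frac{\omega}{\sin\omega}+2\omega\sin\omega\sum_{n\ge1}\frac{C_n}{C_n^2-\cos^2\omega},\qquad
C_n=\cosh\frac{2\pi nK(1-m)}{K(m)} .
\end{equation}
The right-hand side increases with $\omega$, as just shown. It also increases with $m$, because every $C_n$ decreases. The resonance frequency therefore falls strictly from $\omega=x_*$ at $m=0$ to zero at $m=1$. In terms of the open-gate frequency $\omega_0$, the small-amplitude resonance lies at
\begin{equation}\label{eq:res}
\omega_{\rm res}=\frac{2x_*}{\pi}\,\omega_0 .
\end{equation}

\subsection{Critical dissipation for arbitrary gate protocols}

Linearizing Eq.~\eqref{eq:model} about $x_*$ gives $k\cot k=x_*\cot x_*$ and $\omega=-i\Gamma\pm\sqrt{k^2-\Gamma^2}$. The lowest root is $k=x_*$. For a stiff gate, the lowest mode thus remains underdamped up to almost $2\gamma_{cr}$, and high overtones are underdamped for every $\gamma$. One might expect that driving these modes allows transfer above $\gamma_{cr}$. The following result excludes this.

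\emph{Let $1<\beta_0<20$, and allow all protocols with $0\le\beta(t)\le20$. If $\gamma<\gamma_{cr}$, a clean transfer exists. If $\gamma\ge\gamma_{cr}$, then $0<x(t)<\pi$ for every protocol and all times, so no phase slip occurs.}

The number $20$ is a convenient sufficient bound, and its physical size is discussed in Sec.~\ref{sec:exp}.

Consider first $\Gamma\ge\pi/2$. Since $\int G\,dt=1$, Eq.~\eqref{eq:volterra} can be written $x=G*j$, with $x=j=x_*$ for $t<0$. Appendix~\ref{app:G} shows that $G>0$. It also shows that, as long as $0\le j\le20$ at all earlier times,
\begin{equation}\label{eq:noover}
\dot x(t)+\int_0^\infty[x(t)-x(t-s)]\,\nu(s)\,ds+\sigma x(t)\le j(t)+0.8
\end{equation}
for almost every $t$. Here $\sigma=\pi/2-1.3$, and $\nu\ge0$ has integral $\bar\nu=\Gamma-\pi/2$.

Suppose that $x$ first reaches $0$ or $\pi$ at a time $t_1$. Before $t_1$ we have $0\le j\le20$, so $x(t_1)\ge x_*\int_{t_1}^\infty G\,dt>0$. Hence $x(t_1)=\pi$. For $t<t_1$, Eq.~\eqref{eq:noover} and $\sin x\le\pi-x$ give
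\[
\dot x\le(20+\bar\nu)(\pi-x)+0.8-\sigma x .
\]
Because $\sigma\pi>0.85$, the right-hand side is negative just before $t_1$. This contradicts $x$ rising to $\pi$.

Now let $\Gamma<\pi/2$. Choose a smooth, odd, nondecreasing function $S$ with $S'(0)>0$ and $S=1$ on $[1,\infty)$. For a small $\eta>0$, choose a smooth, compactly supported $H\ge0$ with $-\eta\le H'\le1$ and $H'=1$ on $[-2,2]$. For large $N$ set
\[
a(t)=-\tfrac12x_*\,S(t/N)\,e^{-N\Gamma H(t/N)},\qquad p(t)=-\Gamma H'(t/N).
\]
We claim that, uniformly in $t$ and with $\kappa$ evaluated at $p(t)$,
\begin{equation}\label{eq:wkb}
x=2a\left[\frac{\sinh\kappa}{\kappa}+O(1/N)\right],\qquad j=2a\left[\cosh\kappa+O(1/N)\right].
\end{equation}
For $|t|\ge N+1$, the factor $S$ is constant on the window. Then $a(t+s)=a(t)e^{ps}[1+O(1/N)]$, and Eq.~\eqref{eq:symbol} applies. For $|t|\le N+1$ we have $p=-\Gamma$ on the whole window, which cancels the factor $e^{\Gamma s}$ in Eq.~\eqref{eq:flat}. The kernels are then even, and only $\tfrac12[S(\tau+s/N)+S(\tau-s/N)]$ enters, with $\tau=t/N$. The difference between this average and $S(\tau)$ is odd in $\tau$ and has derivative $O(N^{-2})$. It is therefore $O(N^{-2})|S(\tau)|$, which proves the claim.

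Along this path $-\Gamma^2\le\kappa^2\le\Gamma^2(2\eta+\eta^2)$. Since $\Gamma<\pi/2$, the functions $\sinh\kappa/\kappa$ and $\kappa\coth\kappa$ are positive and increasing in $\kappa^2$ on this range, and both equal $1$ at $\kappa=0$. Also $|2a|\le x_*$. Taking first $\eta$ small and then $N$ large, we get $|x|\le x_*+o(1)<\pi$ and $0<j/x\le1+o(1)$. Equation~\eqref{eq:inverse} then gives a clean transfer with $0<\beta\le\beta_0+o(1)<20$.

\section{Controlled vortex transfer and experimental relevance}\label{sec:control}

We now state Eq.~\eqref{eq:intro} precisely. Let $\epsilon_{\rm slip}$ be the infimum of the depths of all protocols that cause a phase slip within a time $T$. Let $\epsilon_{\rm clean}$ be the same infimum over clean transfers of duration $T$.

\emph{For every $\beta_0>1$ there are positive constants $c_0,c_1,c_2$ such that, whenever $\Gamma+1/T\le c_0$,}
\begin{equation}\label{eq:main}
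c_1\Big(\Gamma+\frac1T\Big)\le\epsilon_{\rm slip}\le\epsilon_{\rm clean}\le c_2\Big(\Gamma+\frac1T\Big).
\end{equation}
\emph{The upper bound is met by a smooth protocol in which the vortex crosses the gate exactly once.}

In particular, for small enough $\Gamma+1/T$ the gate stays closed throughout the transfer. The middle inequality is immediate, and we prove the other two in turn.

\subsection{Chirped resonant transfer}

The protocol raises the parameter $m$ of the exact oscillation by a small step in each cycle, until it just exceeds $1$. Fix a smooth nondecreasing function $\chi$ that equals $0$ below $-\pi/4$ and $1$ above $\pi/4$. For a large integer $N$ define
\begin{equation}\label{eq:P}
m(f)=\frac{1}{N-\frac12}\sum_{n=0}^{N-1}\chi(f-n\pi),\qquad
P(f)=A\big(m(f)\big)^2\left[1-m(f)\sin^2f\right].
\end{equation}
The function $m(f)$ is a staircase. Its $n$th \emph{riser} is the interval $|f-n\pi|\le\pi/4$, and its \emph{plateaus} have heights $m_n=n/(N-\frac12)$, with $m_{N-1}<1<m_N$. On the risers $\sin^2f\le\frac12$, so $P$ is bounded away from zero there. The first zero of $P$ is simple and lies on the last plateau.

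Let $f(t)$ obey $\ddot f=P'(f)/2$ with $\dot f^2=P(f)$. It arrives from $-\infty$ with velocity $x_*/2$, turns around at the first zero of $P$, and leaves with velocity $-x_*/2$. We place the turning point at $t=0$, so that $a_0=\dot f$ is odd. Finally, fix a smooth function $h$ supported in $[-3,3]$, with $h(t)=t$ on $[-2,2]$. The protocol is defined by Eqs.~\eqref{eq:flat} and \eqref{eq:inverse} with
\begin{equation}\label{eq:protocol}
a(t)=e^{-\Gamma h(t)}\,a_0(t).
\end{equation}
It joins the two stationary states exactly, so it remains to bound its duration and depth. Below, $C$ and all implied constants are independent of $N$, $\Gamma$ and $t$.

\emph{Duration.} Each riser takes a time $O(1)$. The plateau of height $m_n$, with $1\le n\le N$, takes a time $O(1+|\ln|1-m_n||)$, by the logarithmic growth of the pendulum period near the separatrix. Since $|1-m_n|=|N-n-\frac12|/(N-\frac12)$, Stirling's formula bounds the total duration by $CN$.

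\emph{Depth without dissipation.} Let $x_0$ and $j_0$ be obtained from $f$ through Eq.~\eqref{eq:flat0}. Both are odd, so it suffices to consider $t\le0$. If $f$ stays on one plateau during the window, it coincides there with an exact solution, and $j_0=\beta_0\sin x_0$.

Otherwise $f$ lies on some riser $n$ at a time $t_r$ in the window. Let $\bar f$ be the increasing exact solution with parameter $m_n<1$ and $\bar f(t_r)=f(t_r)$. The two velocities at $t_r$ differ by $O(1/N)$. The two force laws also differ by $O(1/N)$ over the bounded range of $f$ covered in the window. By Gronwall's inequality, $x_0-\bar x$ and $j_0-\bar j$ are $O(1/N)$.

For exact solutions with $m\le1$, Eq.~\eqref{eq:pendulum} implies $|\ddot f|\le A|\dot f|$. Their velocity therefore changes by at most a factor $e^{2A}$ within a window. As $\dot{\bar f}(t_r)\ge A/\sqrt2$, the quantity $\bar j=\beta_0\sin\bar x$ is bounded away from zero. In both cases we conclude that
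\begin{equation}\label{eq:depth0}
j_0=[\beta_0+O(1/N)]\sin x_0 .
\end{equation}

\emph{Depth with dissipation.} The corrections due to $\Gamma$ must be small relative to $j_0$, even where $j_0$ vanishes. We show that
\begin{equation}\label{eq:relative}
|x-x_0|+|j-j_0|\le C\Gamma|j_0| .
\end{equation}
By Eq.~\eqref{eq:flat}, both differences are linear functionals of $a_0$ on the window. Their coefficients, and the time derivatives of these coefficients, are $O(\Gamma)$.

On the last plateau $\ddot a_0=-A^2m_N\cos(2f)\,a_0$ with $\cos2f\le0$. There $|a_0|$ is a convex increasing function of $|t|$. Moreover $|\dot a_0(0)|=A^2\sqrt{m_N-1}$ tends to zero as $N\to\infty$, so for large $N$ the motion stays on this plateau for $|t|\le2$.

For $|t|\ge1$, the maximum of $|a_0|$ over the window is at most $C|j_0(t)|$. If the window meets a riser, this holds because $|j_0|$ is bounded below. On a plateau with $m_n<1$, it follows from the factor $e^{2A}$ above. On the last plateau, it follows because $a_0$ is monotonic and of one sign in the window. This proves Eq.~\eqref{eq:relative} for $|t|\ge1$.

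For $|t|\le1$, convexity gives $|j_0(t)|=|a_0(1+t)-a_0(1-t)|\ge2|t\,\dot a_0(0)|$. Gronwall's inequality gives $|a_0|+|\dot a_0|\le C|\dot a_0(0)|$ on $[-2,2]$. The time derivatives of $x-x_0$ and $j-j_0$ are therefore $O(\Gamma)|\dot a_0(0)|$. At $t=0$, the factor $e^{-\Gamma h}$ cancels $e^{\Gamma s}$ in Eq.~\eqref{eq:flat}. Even kernels then act on the odd function $a_0$, so $x(0)=j(0)=0$. Integration from $0$ to $t$ completes the proof of Eq.~\eqref{eq:relative}.

Equations~\eqref{eq:depth0} and \eqref{eq:relative} give $j=j_0[1+O(\Gamma)]$ and $\sin x=[1+O(\Gamma)]\sin x_0$. Hence
\begin{equation}
\beta(t)=\beta_0+O(\Gamma+1/N).
\end{equation}
The only zero of $\sin x$ is the simple one at $t=0$, where $j$ also vanishes. So $\beta$ is smooth and the vortex crosses once. Choosing $N=\lfloor T/C\rfloor$ proves the upper bound in Eq.~\eqref{eq:main}.

Physically, the first half of the protocol builds up the oscillation while following the falling frequency \eqref{eq:dispersion}. The second half removes the sound again, with the vortex now in the other ring.

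\subsection{Threshold for any waveform}

For the lower bound we use the multiplier method \cite{Komornik}. Consider any protocol of depth $\epsilon$ on $0\le t\le T$. Set $v=u-x_*(1-z)$, $\xi=x-x_*$ and $w=(\beta-\beta_0)\sin x$. Then $|w|\le\epsilon$ and $-v_z(0)=\xi-U'(x)+w$. With norms and integrals taken over $0<z<1$, define
\begin{gather*}
Q=\tfrac12\big(\|v_t\|^2+\|v_z\|^2\big),\qquad E=Q-\tfrac12\xi^2+U(x)-U(x_*),\\
D=\int v\,v_t\,dz,\qquad B=\int(1-z)\,v_tv_z\,dz .
\end{gather*}
Since $v(1)=0$, we have $\xi^2\le\|v_z\|^2$ and $|D|,|B|\le Q$. Integration by parts gives
\begin{equation}\label{eq:identities}
\begin{aligned}
\dot E&=-2\Gamma\|v_t\|^2+w\dot x,\\
\dot D&=\|v_t\|^2-\big(\|v_z\|^2-\xi^2\big)-\xi U'(x)+w\xi-2\Gamma D,\\
\dot B&=Q-\tfrac12\dot x^2-\tfrac12v_z(0)^2-2\Gamma B .
\end{aligned}
\end{equation}
Choose $0<r<x_*$ and $0<\theta\le1$ such that $U''\ge\theta$ for $|\xi|\le r$. While $|\xi|\le r$, we have $E\ge\theta Q$ and $\xi U'(x)\ge U(x)-U(x_*)$.

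Suppose $R=\Gamma+1/T\le\theta/12$, and put $\lambda=\theta R/8$. The quantity $\mathcal E=E+\Gamma D+\lambda B$ then satisfies $E/2\le\mathcal E\le2E$. We combine Eq.~\eqref{eq:identities} with the inequalities $w\dot x\le\lambda\dot x^2/2+\epsilon^2/(2\lambda)$ and $\Gamma w\xi\le\Gamma^2Q+\epsilon^2/(2\lambda)$. The result is
\[
\dot{\mathcal E}\le-\Gamma E+(2\lambda+3\Gamma^2)Q+\frac{\epsilon^2}{\lambda}
\le\Big(\frac1{4T}-\frac\Gamma2\Big)E+\frac{\epsilon^2}{\lambda}
\le\Big(\frac1{2T}-\frac\Gamma4\Big)\mathcal E+\frac{\epsilon^2}{\lambda}.
\]
Since $\mathcal E(0)=0$ and $\min(T,4/\Gamma)\le5/R$, it follows that $\mathcal E\le5e^{1/2}\epsilon^2/(\lambda R)$ for $t\le T$. Using $\xi^2\le4\mathcal E/\theta$, we obtain
\begin{equation}
|x(t)-x_*|\le\frac{17\,\epsilon}{\theta\,(\Gamma+1/T)} .
\end{equation}
If the right-hand side is below $r$, then $|\xi|$ never reaches $r$ and no slip occurs. This proves the lower bound in Eq.~\eqref{eq:main}, with $c_1=r\theta/17$. Letting $T\to\infty$ shows that the threshold depth for unlimited driving time is of order $\gamma$.

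\subsection{Shortest transfer}

For deep modulation and $\Gamma=0$, the minimal time can be found exactly.

\emph{The shortest clean transfer takes half an open-gate period. If the gate is never fully open, so that $\beta(t)>0$, the shortest clean transfer takes one full period.}

By d'Alembert's formula, every solution has the form \eqref{eq:flat0}. A clean transfer during $|t|\le T/2$ requires $a=x_*/2$ for $t<1-T/2$ and $a=-x_*/2$ for $t>T/2-1$. These conditions are compatible only if $T\ge2$, and $T=2$ is attained by setting $\beta=0$ for $|t|<1$.

If $T<4$, the same conditions give $j=0$ and $\dot x=-x_*$ for $|t|<2-T/2$. This forces $\beta=0$ almost everywhere on that interval. For $T=4$, take $a=-x_*t/2$ on $|t|\le1$. This yields
\begin{equation}\label{eq:fast}
x(t)=-x_*t\Big(1-\frac{|t|}{4}\Big),\qquad
\beta(t)=\frac{2}{4-|t|}\,\frac{x(t)}{\sin x(t)},\qquad |t|\le2 ,
\end{equation}
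a continuous protocol with $\frac12\le\beta\le\beta_0$. Since $T_0=4$ in our units, both statements follow.

\subsection{Experimental implications}\label{sec:exp}

For the sodium condensate of Ref.~\cite{Chaika}, $\ell\approx62~\mu$m, $\gamma_{cr}\approx0.014$, and the mean open-gate frequency is $20.57$~Hz. Our time unit is then $12.2$~ms, and the two minimal times are $24$~ms and $49$~ms. A gate of strength $\beta$ is as stiff as an unobstructed channel of length $\ell/\beta$. For $\beta=20$ this length is $3.1~\mu$m, less than the barrier width of $3.45~\mu$m, so the restriction $\beta\le20$ is mild.

If the reported $25$~Hz resonance is identified with Eq.~\eqref{eq:res}, then $x_*\approx1.9$ and $\beta_0\approx2$. This calibrates the model and does not test it. The reported transfer window, $22$--$26$~Hz, extends mainly below the resonance, in the direction of the softening in Eq.~\eqref{eq:dispersion}.

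At $\beta_0=2$ and $\Gamma=0$, a clean transfer through a closed gate can also be fast. Take $a=-\frac12x_*\sinh(t/2)/\sinh(5/4)$ for $|t|\le5/2$, and constant outside. For $|t|\le3/2$, Eq.~\eqref{eq:symbol} gives $j/x=\frac12\coth\frac12>1.08$. For $|t|\ge3/2$ we have $|j|\ge\frac12x_*[1+\sinh(1/4)/\sinh(5/4)]>1.09$. Hence $\beta>1.08$ throughout, and the transfer takes seven time units, or $85$~ms. For orientation, the periodic drive of Ref.~\cite{Chaika} took about $0.28$~s per transfer at $\gamma=0.001$.

These predictions have the limitations of Eq.~\eqref{eq:hydro}, and we have not tested them against the two-dimensional Gross--Pitaevskii equation. The model omits dispersion, curvature and the Doppler splitting. A real barrier also displaces atoms, which excites modes symmetric between the rings. These do not couple to $u$ at the order considered, and our protocols do not cancel them. A barrier below the chemical potential need not have a sinusoidal current--phase relation. Appendix~\ref{app:F} shows that, at $\Gamma=0$, clean transfer at arbitrarily small depth does not rely on that form. Finally, we have not analyzed noise or calibration errors. Above $\gamma_{cr}$ an open gate lets $x$ decay toward zero, where noise or a bias can select the final ring, as seen in Refs.~\cite{Bland,Acc}.

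\section{Conclusion}\label{sec:conclusion}

We have extended the acoustic description of coupled superfluid rings from linear open-gate oscillations to nonlinear motion under an arbitrary gate protocol. Within this model, modulating the gate alone can move a vortex between the rings and return every sound mode to rest in finite time. The required depth is of order $\gamma/\gamma_{cr}+T_0/T$ when this quantity is small. A bare phase slip requires the same order, so removing all residual sound costs at most a constant factor in depth. For gate strengths up to $\beta=20$, transfer is possible exactly when $\gamma<\gamma_{cr}$.

The constants in Eq.~\eqref{eq:main} have not been optimized, and their sharp values remain open. Other open problems are the extension to accelerated rings, where the left--right symmetry used here is lost, and the effect of thermal fluctuations on the slow crossing.

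\appendix

\section{Response function at and above the critical dissipation}\label{app:G}

We first treat $\Gamma=\pi/2$ and write $G_c=e^{-\Gamma t}g$ for the response function. The expansion $\tanh\kappa/\kappa=2\sum_{n\ge0}(\kappa^2+k_n^2)^{-1}$ gives
\[
g(t)=2t+2\sum_{n\ge1}\frac{\sin\Omega_nt}{\Omega_n},\qquad \Omega_n=\sqrt{k_n^2-\Gamma^2}.
\]
We compare the sum with
\[
W(t)=2\sum_{n\ge1}\frac{\sin k_nt}{k_n}=\sgn\Big(\sin\frac{\pi t}{2}\Big)-\frac4\pi\sin\frac{\pi t}{2},\qquad |W|\le1 .
\]
For $n\ge1$ we have $\Omega_n\ge\sqrt8\,k_n/3$. Hence $d_n=k_n-\Omega_n=\Gamma^2/(k_n+\Omega_n)\le0.5148\,\Gamma/(2n+1)$. From $\sum_{n\ge1}(2n+1)^{-2}=\pi^2/8-1$ we get
\[
2\sum_{n\ge1}\frac{d_n}{k_n}<0.241,\qquad \sum_{n\ge1}d_n^2<0.153 .
\]
Since $|\sin(\Omega_nt)/\Omega_n-\sin(k_nt)/k_n|\le(d_n/k_n)(t+1/\Omega_1)$, it follows that
\begin{equation}\label{eq:g}
g\ge1.759\,t+W-0.055 .
\end{equation}
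This is positive for $t\ge2$. For $t<2$, Eq.~\eqref{eq:echo} gives $g=I_0(\Gamma t)$. Thus $G_c>0$.

Next we bound $\dot g$. The function $g-2t-W$ has derivative $2\sum_{n\ge1}(\cos\Omega_nt-\cos k_nt)$. To estimate it we use
\[
|\cos\Omega_nt-\cos k_nt-d_nt\sin k_nt|\le\tfrac12d_n^2t^2,\qquad 2d_n=\frac{\Gamma^2+d_n^2}{k_n}.
\]
These relations show that the series converges locally in $L^2$, so $g$ is absolutely continuous apart from the jumps of $W$. Between the jumps $\dot W\le2$, and therefore
\begin{equation}\label{eq:gdot}
\dot g\le4+\frac{\pi^2}{8}\,tW+0.0325\,t+0.153\,t^2 .
\end{equation}
For $t>2$, Eqs.~\eqref{eq:g} and \eqref{eq:gdot} with $W\le1$ give
\[
\dot g-1.3\,g\le q(t)\equiv2.78-1.02\,t+0.153\,t^2 ,
\]
where $q>0$. For $t<2$, the monotonicity of $I_1/I_0$ gives $\dot g/g\le(\pi/2)I_1(\pi)/I_0(\pi)<1.29$, since $I_0(\pi)=5.477\ldots$ and $I_1(\pi)=4.491\ldots$

The upward jumps of $G_c$ are a unit jump at $t=0$ and jumps of size $2e^{-2\pi n}$ at $t=4n$, $n\ge1$. Let $\zeta$ be the positive measure consisting of the latter jumps and of the density $e^{-\pi t/2}q(t)$ on $t>2$. Its mass is
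\[
\frac{2}{e^{2\pi}-1}+e^{-\pi}\Big(\frac{1.352}{\Gamma}-\frac{0.408}{\Gamma^2}+\frac{0.306}{\Gamma^3}\Big)<0.0038+0.0335<0.04 .
\]
With $\sigma=\pi/2-1.3$, we have shown that
\begin{equation}\label{eq:measure}
(p+\sigma)\,\hat G_c(p)=1+\hat\zeta(p)-\hat\Lambda(p)
\end{equation}
for a positive measure $\Lambda$. Letting $p\to0$ shows that $\Lambda$ is finite.

For $\Gamma>\pi/2$ we use Bochner subordination \cite{Schilling}, which is elementary in this case. Put $b^2=\Gamma^2-\pi^2/4$ and
\[
\phi(p)=\sqrt{(p+\Gamma)^2-b^2}-\frac\pi2=p+\int_0^\infty(1-e^{-ps})\,\nu(s)\,ds,\qquad
\nu(s)=b\,e^{-\Gamma s}\frac{I_1(bs)}{s}.
\]
Here $\nu\ge0$ has integral $\bar\nu=\Gamma-\pi/2$. Since $\phi^2+\pi\phi=p^2+2\Gamma p$, we have $\hat G(p)=\hat G_c(\phi(p))$. For $\tau\ge0$, the function
\[
e^{-\tau\phi(p)}=e^{-\tau p}e^{-\tau\bar\nu}\sum_{n\ge0}\frac{[\tau\hat\nu(p)]^n}{n!}
\]
is the Laplace transform of a probability measure with an atom of weight $e^{-\tau\bar\nu}$ at $\tau$. Replacing $p$ by $\phi(p)$ in the transform of a positive measure therefore preserves both its positivity and its mass.

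In particular $G(t)\ge e^{-\bar\nu t}G_c(t)>0$. Equation~\eqref{eq:measure} becomes $[\phi(p)+\sigma]\hat G=1+\hat\zeta_\Gamma-\hat\Lambda_\Gamma$, where both measures are positive and $\zeta_\Gamma$ has mass below $0.04$. Convolving this identity with a current $0\le j\le20$ gives Eq.~\eqref{eq:noover}.

\section{Nonsinusoidal current--phase relation}\label{app:F}

Let $\Gamma=0$ and $j=\beta F(x)$. Assume that $F$ is smooth, odd, $2\pi$-periodic and positive on $(0,\pi)$, with $F'(0)=1$. Assume also that $\beta_0>1$ and that $x=\beta_0F(x)$ has a single root $x_*$ in $(0,\pi)$. \emph{Then a clean transfer of depth at most $\epsilon$ exists for every $\epsilon>0$.} We obtain no bound on its duration in this generality.

We may take $\epsilon<\beta_0-1$ and $\varrho\equiv\epsilon F(x_*)/2\le1$. It suffices to construct an odd function $a$ that equals $x_*/2$ at late times and respects the depth bound for $t\ge0$. Then $\beta$ is even, and $-a$ gives the required transfer. We use the energy
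\[
E=\int_{t-1}^{t+1}a^2\,ds-\beta_0\int_0^xF(x')\,dx',\qquad \dot E=[j-\beta_0F(x)]\,\dot x .
\]
The first integral is at least $x^2/2$. Hence $E$ is bounded below, and $E\ge0$ whenever $x=0$ or $x=2\pi$.

\emph{Leaving the gate.} Choose $k>0$ with $\beta_1\equiv k\coth k\in(\beta_0-\epsilon,\beta_0)$, and set $a=\alpha\sinh kt$ for $|t|\le t_1+1$. For $|t|\le t_1$ we have $j=\beta_1x$ and $x=2\alpha\sinh(kt)\sinh(k)/k$. It follows that $E(t_1)=E(0)-\frac12(\beta_0-\beta_1)x(t_1)^2+O(\alpha^4)$. Take $t_1$ large and then $\alpha>0$ small. Then $E(t_1)<0$, and $\beta=\beta_1x/F(x)$ stays within $\epsilon$ of $\beta_0$.

\emph{Removing the sound.} For $t>t_1$ we generate the trajectory with a damping law of Jurdjevic--Quinn type \cite{JQ},
\[
j=\beta_0F(x)-\tfrac12\epsilon\,|F(x)|\tanh\dot x .
\]
Since $j=\dot x+2a(t-1)$, this determines $\dot x$ as a Lipschitz function of $x$ and $a(t-1)$. The solution therefore exists for all times. Its energy is nonincreasing, so $x$ stays in a compact subinterval of $(0,2\pi)$, and $\int|F(x)|\,\dot x\tanh\dot x\,dt$ is finite.

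The inequality $|y|\le\eta+y\tanh y/\tanh\eta$, valid for every $\eta>0$, now gives $\int_{t-1}^{t+1}|F(x)\dot x|\,ds\to0$. The primitive of $|F|$ is strictly increasing, so the oscillation of $x$ over the window tends to zero. The identity $x(t+1)+x(t-1)=\int_{t-1}^{t+1}j\,ds$ then implies $x-\beta_0F(x)\to0$. Hence $x\to x_*$.

Put $b_\pm=a(t\pm1)-x_*/2$. Since $b_+-b_-=\dot x$ and $b_++b_-=j-x_*$, we have $2b_\pm=\pm\dot x-\varrho\tanh\dot x+o(1)$. This gives
\[
|b_+|\le|b_-|-\varrho\tanh|b_-|+o(1).
\]
The map $y\mapsto y-\varrho\tanh y$ is increasing, so the same inequality holds for the suprema over consecutive intervals of length $2$. These suprema must therefore tend to zero, and $a(t)\to x_*/2$.

\emph{Stopping exactly.} Replace $a$ by $x_*/2$ after a late time $t_2$. On the windows containing $t_2$, both $x$ and $j$ equal $x_*+o(1)$ as $t_2\to\infty$. For large $t_2$, the ratio $j/F(x)$ thus stays within $\epsilon$ of $\beta_0$, which completes the construction.

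\end{document}
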